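\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{The Smoothed Number of Pareto Optima of an Integer Program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an optimization problem with $n$ variables ranging over $\{0,\ldots,k\}$ and with two linear objectives, one of which has independent random coefficients in $[-1,1]$ of density at most $\phi$. Beier, R\"oglin, and V\"ocking bounded the expected number of Pareto optima by $O(\phi n^2k^2\log k)$, and they gave instances of the bounded knapsack problem with $\Omega(n^2k\log k)$ of them. We close this gap. For bounded knapsack, and for the whole class of integer programs in standard form, the correct order is $\phi n^2k\log k$. As a consequence, we determine the smoothed running time of the Nemhauser--Ullmann algorithm for bounded knapsack.

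If the feasible set and the deterministic objective are arbitrary, we prove the bound $O(\phi n^2k^2)$. For $n\ge 12k$, this is attained by two linear objectives on the integer points of a polytope. Both lower bounds hold for all $\phi$ up to $(k+1)^{n/10}$.
\end{abstract}

\section{Introduction}

When a decision has to be judged by two criteria, such as the weight and the value of a cargo, it is natural to list the solutions that cannot be improved in one respect without becoming worse in the other. Such lists also drive several exact algorithms, including the knapsack algorithm of Nemhauser and Ullmann~\cite{NeU69}. They can be exponentially long, but in practice they tend to be short. The standard explanation uses smoothed analysis~\cite{SpT04}, in which an adversary's input is subjected to random noise; see~\cite{Ro20} for a survey.

We work in the model of Beier, R\"oglin, and V\"ocking~\cite{BeRV07}. Let $n,k\ge1$ be integers and let $\phi\ge1$. An \emph{instance} consists of a nonempty set $S\subseteq\{0,\ldots,k\}^n$ of \emph{solutions}, a \emph{weight} function $w:S\to\R$, and a random vector $p\in\R^n$. The \emph{profit} of $x\in S$ is $p\cdot x$. The instance is \emph{$\phi$-smooth} if $p_1,\ldots,p_n$ are independent, take values in $[-1,1]$, and have densities bounded by $\phi$. The adversary chooses $S$, $w$, and the densities.

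A solution $y$ \emph{dominates} $x$ if $w(y)\le w(x)$ and $p\cdot y\ge p\cdot x$, and at least one of these inequalities is strict. A solution that is not dominated is a \emph{Pareto optimum}. We denote the number of Pareto optima by $q$, and we ask how large $\E q$ can be.

For $k=1$, the answer is known. The first polynomial bound was found by Beier and V\"ocking~\cite{BeV04}. It was improved to $O(\phi n^2)$ in~\cite{BeRV07}, and this is tight~\cite{BeV04}, \cite{BrGRR14}. Problems with more than two objectives are treated in~\cite{MoO12} and~\cite{BrR15}.

The dependence on $k$ was studied in~\cite{BeRV07} and in its journal version by Beier, R\"oglin, R\"osner, and V\"ocking~\cite{BeRRV23}. For general bounded densities, they proved
$$\E q=O(\phi n^2k^2\log k).$$
(In asymptotic bounds, $\log k$ stands for $\log(k+1)$.) They obtained the lower bound $\Omega(n^2k^2)$, for $n$ large compared to $k$, by allowing an arbitrary ranking of the solutions. For a \emph{linear} weight function, their lower bound is $\Omega(n^2k\log k)$. This leaves a gap of a factor $k$ in the linear case. The gap is present already in the \emph{bounded knapsack problem}, where $S=\{0,\ldots,k\}^n$ and both objectives are linear with positive coefficients.

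We show that the smaller of the two bounds is the truth, and for a much wider class of problems. Say that an instance is in \emph{standard form} if $w$ is linear and
$$S=\{x\in\Z^n : Ax=b,\ 0\le x_i\le k_i\text{ for all }i\},$$
where $0\le k_i\le k$ are integers and $Ax=b$ is an arbitrary, possibly empty, system of linear equations. Put $H_k=1+1/2+\cdots+1/k$.

\begin{thm}\label{thm_standard}
Every $\phi$-smooth instance in standard form satisfies
$$\E q\le 1+8\phi n^2kH_k.$$
\end{thm}

The bound does not depend on the number of equations or on the size of their coefficients. For example, a bicriteria integer flow problem with $m$ arcs, capacities at most $U$, and one $\phi$-smooth cost function has $O(\phi m^2U\log U)$ Pareto optima in expectation. Since no signs are prescribed, the theorem also covers knapsack instances with random weights and fixed profits: negate the two objectives and exchange their roles.

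Theorem~\ref{thm_standard} is tight in all three parameters at once.

\begin{thm}\label{thm_knapsack}
For $n\ge3$ and $1\le\phi\le(k+1)^{n/10}$, there is a $\phi$-smooth instance of the bounded knapsack problem with
$$\E q=\Omega(\phi n^2k\log k).$$
\end{thm}

For constant $\phi$, this is the lower bound of~\cite{BeRV07} quoted above. Some exponential restriction on $\phi$ is unavoidable, because $q\le(k+1)^n$.

Without any assumption on $S$ and $w$, we can still remove the logarithm from the earlier upper bound.

\begin{thm}\label{thm_general}
Every $\phi$-smooth instance satisfies
$$\E q\le 1+2\phi n^2k^2.$$
\end{thm}

The point of Theorem~\ref{thm_general} is that the densities may have any shape; we claim no novelty for the special case of quasiconcave densities.

One might expect the linearity of $w$ alone to account for the difference between Theorems~\ref{thm_standard} and~\ref{thm_general}. It does not. The factor $k^2$ returns as soon as linear inequalities are allowed among the constraints.

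\begin{thm}\label{thm_polytope}
For $n\ge12k$ and $1\le\phi\le(k+1)^{n/10}$, there is a $\phi$-smooth instance in which $S$ is the set of integer points of a polytope, $w$ is linear, and
$$\E q=\Omega(\phi n^2k^2).$$
\end{thm}

Introducing slack variables does not bring such an instance under Theorem~\ref{thm_standard}, since they carry no random profit.

The Nemhauser--Ullmann algorithm handles bounded knapsack by grouping the $k$ copies of each item into $O(\log k)$ bundles; see Section~5. The upper bound of~\cite{BeRV07} gives it an expected running time of $O(\phi n^3k^2\log^2k)$. We obtain the exact order, with arithmetic operations counted at unit cost.

\begin{thm}\label{thm_algorithm}
On every $\phi$-smooth instance of the bounded knapsack problem, the Nemhauser--Ullmann algorithm runs in expected time $O(\phi n^3k\log^2k)$. For $n\ge6$ and $1\le\phi\le(k+1)^{n/10}$, this order is attained.
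\end{thm}

Section~2 contains an inequality for the oscillations of a single coordinate along the list of Pareto optima, from which Theorem~\ref{thm_general} follows. In Section~3, we combine it with an exchange argument to prove Theorem~\ref{thm_standard}. The instances for Theorems~\ref{thm_knapsack} and~\ref{thm_polytope} are built in Section~4, and Theorem~\ref{thm_algorithm} is derived in Section~5. We end with an extension and two questions.

\section{How Often a Coordinate Crosses an Interval}

Almost surely, distinct solutions have distinct profits, and we assume this throughout. Then the Pareto optima can be listed as $x^1,\ldots,x^q$ so that both weight and profit strictly increase.

Let $0\le\alpha<\beta\le k$ be integers. The number of \emph{upcrossings} of $[\alpha,\beta]$ by the $i$-th coordinate, denoted by $U_i(\alpha,\beta)$, is the largest $m$ for which there are indices $s_1<t_1<\cdots<s_m<t_m$ with
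$$x_i^{s_j}\le\alpha\quad\text{and}\quad x_i^{t_j}\ge\beta\qquad(1\le j\le m).$$
The number $D_i(\alpha,\beta)$ of \emph{downcrossings} is defined in the same way, with $x_i^{s_j}\ge\beta$ and $x_i^{t_j}\le\alpha$. The next lemma says that long intervals are seldom crossed.

\begin{lem}\label{lem_cross}
In every $\phi$-smooth instance, both $\E U_i(\alpha,\beta)$ and $\E D_i(\alpha,\beta)$ are at most
$$\frac{\phi nk}{\beta-\alpha}.$$
\end{lem}

As in~\cite{BeRV07}, we expose all profits but one. The solutions then become points of a plane, and a Pareto optimum must be extreme, in a random direction, among the points that precede it. Nivasch, Pach, and Tardos~\cite{NiPT14} bound the total measure of such directions, for dense planar sets, by charging it to the growth of the perimeter and the widths of the convex hull. We use the same kind of charging, with the height of the hull on one vertical line as the growing quantity. This height is called $\eta_t$ below, where the argument is written in terms of the dual lines.

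\begin{proof}[Proof of Lemma~\ref{lem_cross}]
Replacing $x_i$ by $k-x_i$ and $p_i$ by $-p_i$ shifts all profits by the same amount and turns downcrossings into upcrossings. So it suffices to consider upcrossings.

Fix $p_j$ for all $j\ne i$. Write $h=\beta-\alpha$ and $v(x)=\sum_{j\ne i}p_jx_j$. The values of $v$ on $S$ lie in an interval of length
$$V=k\sum_{j\ne i}|p_j|\le k(n-1).$$
To each solution $x$, assign the function
$$\ell_x(c)=v(x)+c(x_i-\beta).$$
Since $\ell_x(p_i)=p\cdot x-\beta p_i$, comparing profits amounts to comparing these functions at $c=p_i$. Call $x$ \emph{low} if $x_i\le\alpha$ and \emph{high} if $x_i\ge\beta$. We may assume that both types occur.

Enumerate the solutions that are low or high as $z_1,\ldots,z_N$, by nondecreasing weight, with ties broken independently of $p$. If $z_t$ is a Pareto optimum, then it is more profitable than each of $z_1,\ldots,z_{t-1}$. Let $t_0$ be the first index by which both types have appeared. For $t\ge t_0$, put
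\begin{align*}
f_t(c)&=\max\{\ell_{z_u}(c): u\le t,\ z_u\text{ is low}\},\\
g_t(c)&=\max\{\ell_{z_u}(c): u\le t,\ z_u\text{ is high}\}.
\end{align*}
These functions are continuous and piecewise linear. All slopes of $f_t$ are at most $-h$, and all slopes of $g_t$ are nonnegative. Hence their graphs meet in a single point $(\xi_t,\eta_t)$, which does not depend on $p_i$, and
$$\eta_t=\min_{c\in\R}\max\{f_t(c),g_t(c)\}.$$
This formula shows that $\eta_t$ is nondecreasing in $t$. Taking $c=0$ gives $\eta_t\le\max_S v$. Moreover, $\eta_t\ge g_t(0)$ if $\xi_t\ge0$, and $\eta_t\ge f_t(0)$ if $\xi_t\le0$, so that $\eta_t\ge\min_S v$. Thus, the total growth of $\eta_t$ is at most $V$.

Whenever the meeting point moves to the left, it must rise. Indeed, if $\xi_t<\xi_{t-1}$, then
$$\eta_t=f_t(\xi_t)\ge f_{t-1}(\xi_t)\ge\eta_{t-1}+h(\xi_{t-1}-\xi_t).$$
Writing $a_+=\max\{a,0\}$, we conclude that
\begin{equation}\label{eq_left}
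\sum_{t>t_0}(\xi_{t-1}-\xi_t)_+\le V/h.
\end{equation}

Now expose $p_i$, which almost surely differs from every $\xi_t$. Suppose that $t\ge t_0$ and that $z_t$ is a Pareto optimum. If $z_t$ is low, then $f_t(p_i)>g_t(p_i)$, that is, $p_i<\xi_t$. If $z_t$ is high, then $p_i>\xi_t$. Every upcrossing except possibly the first begins after $t_0$. It therefore contains a step $t$ with $\xi_t<p_i<\xi_{t-1}$, and different upcrossings contain different steps. By~\eqref{eq_left}, the conditional expectation of $U_i(\alpha,\beta)$ is at most
\begin{equation}\label{eq_cond}
1+\sum_{t>t_0}\Pr[\xi_t<p_i<\xi_{t-1}]\le 1+\frac{\phi V}{h}.
\end{equation}
Since $1\le\phi k/h$ and $V\le k(n-1)$, this is at most $\phi nk/h$.
\end{proof}

\begin{again}{thm_general}
Every $\phi$-smooth instance satisfies $\E q\le 1+2\phi n^2k^2$.
\end{again}

\begin{proof}
For each $t\ge2$, choose a coordinate $i$ in which $x^{t-1}$ and $x^t$ differ, and let $a=x_i^t$. The pair $(t-1,t)$ is an upcrossing of $[a-1,a]$ or a downcrossing of $[a,a+1]$. Two pairs with the same $i$, the same $a$, and the same direction have no index in common. Therefore,
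$$q\le1+\sum_{i=1}^n\sum_{a=1}^k\bigl(U_i(a-1,a)+D_i(a-1,a)\bigr).$$
By Lemma~\ref{lem_cross}, each of these $2nk$ crossing numbers has expectation at most $\phi nk$.
\end{proof}

\section{Programs in Standard Form Have Few Pareto Optima}

The last proof used only intervals of length $1$. For programs in standard form, we can charge every Pareto optimum to the crossing of an interval whose length is comparable to the distance of a variable from its bounds.

\begin{again}{thm_standard}
Every $\phi$-smooth instance in standard form satisfies $\E q\le 1+8\phi n^2kH_k$.
\end{again}

Define the \emph{room} of the value $a$ in the $i$-th coordinate by
$$r_i(a)=\min\{a,k_i-a\}.$$
Differences between solutions are compared with their distance from the constraints in a similar way by Hayes and Larman~\cite{HaL83}, who count the vertices of the knapsack polytope. Unlike vertices, consecutive Pareto optima may differ by very little compared to their room. We show that this can happen only along an arithmetic progression, which we then trace backwards.

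\begin{lem}\label{lem_exchange}
Consider an instance in standard form, with distinct profits. For every $2\le t\le q$, there are a coordinate $i$ and an index $s<t$ such that
\begin{enumerate}
\item[(i)] $|x_i^s-x_i^t|>r_i(x_i^t)/2$, and
\item[(ii)] $x_i^u\ne x_i^t$ for all $s\le u<t$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following observation twice. If some solution is strictly lighter than $x^u$, then $u\ge2$, and $x^{u-1}$ is the most profitable of all such solutions. This holds because the most profitable of them is itself a Pareto optimum.

Let $x=x^t$ and $d=x^t-x^{t-1}$, and abbreviate $r_i(x_i)$ to $r_i$. We have $Ad=0$ and $w(d)>0$. Let $m$ be the largest integer with $1\le m\le t-1$ such that
$$x^{t-j}=x-jd\qquad\text{for all }1\le j\le m.$$
If $m|d_i|>r_i/2$ for some $i$, then $d_i\ne0$, and this coordinate together with $s=t-m$ satisfies (i) and (ii). So assume that
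\begin{equation}\label{eq_small}
m|d_i|\le r_i/2\qquad\text{for all }i.
\end{equation}

Put $y=x^{t-m}=x-md$. By~\eqref{eq_small}, we have $(m+1)|d_i|\le r_i$ for all $i$, so $y-d$ belongs to $S$. It is strictly lighter than $y$. By the observation, $z=x^{t-m-1}$ exists and is at least as profitable as $y-d$. The maximality of $m$ gives $z\ne y-d$, and profits are distinct. Hence the vector $e=y-z$ satisfies
$$Ae=0,\qquad w(e)>0,\qquad p\cdot e<p\cdot d.$$

The integer point $x-e$ is thus strictly lighter than $x$ and more profitable than $x-d=x^{t-1}$. By the observation again, it cannot belong to $S$. As it satisfies the equations, there is a coordinate $i$ with $x_i-e_i\notin[0,k_i]$. In particular, $|e_i|>r_i$. We also have $d_i\ne0$, since otherwise $x_i-e_i=y_i-e_i=z_i$ would lie in $[0,k_i]$. By~\eqref{eq_small},
$$|z_i-x_i|=|e_i+md_i|\ge|e_i|-m|d_i|>r_i/2.$$
So (i) holds for $s=t-m-1$. This also gives (ii) for $u=s$, and for $s<u<t$ it follows from $d_i\ne0$.
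\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_standard}]
For each $t\ge2$, choose $i$ and $s$ as in Lemma~\ref{lem_exchange}. Charge $t$ to the triple $(i,a,\sigma)$, where $a=x_i^t$ and $\sigma$ is the sign of $x_i^t-x_i^s$.

Fix a triple, and put
$$h=\lfloor r_i(a)/2\rfloor+1\ge\frac{r_i(a)+1}{2}.$$
By (i), every pair $(s,t)$ belonging to this triple is an upcrossing of $[a-h,a]$ if $\sigma$ is positive, and a downcrossing of $[a,a+h]$ if $\sigma$ is negative. (If the relevant interval is not contained in $[0,k]$, nothing is charged to the triple.) Suppose that $(s,t)$ and $(s',t')$ both belong to it, with $t<t'$. Since $x_i^t=a=x_i^{t'}$, condition (ii) for $t'$ forces $t<s'$. Thus, these crossings follow one another without overlap. By Lemma~\ref{lem_cross}, the expected number of indices charged to the triple is at most $2\phi nk/(r_i(a)+1)$.

For fixed $i$, the room lies between $0$ and $\lfloor k/2\rfloor\le k-1$, and it takes each value at most twice. Summing over both signs and over all $i$ and $a$, we get
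$$\E q\le1+\sum_{i=1}^n\sum_{a=0}^{k_i}\frac{4\phi nk}{r_i(a)+1}\le1+8\phi n^2kH_k,$$
as required.
\end{proof}

\section{Instances with Many Pareto Optima}

Both lower bounds come from lexicographic products. Lexicographic weights were used for this purpose in~\cite{BeV04} and~\cite{BeRV07}. The idea of gaining a factor $\phi$ by shrinking an instance and then replicating its Pareto optima is taken from~\cite{BrGRR14}.

In this section, a \emph{system} is a finite set with fixed weights and random profits, the latter almost surely distinct. The \emph{loss} of an element is the maximum profit minus its own profit. Let $\LL(I)$ denote the set of losses of the Pareto optima of a system $I$; it always contains $0$. A measurable function $f\ge0$ on $[0,\infty)$ is a \emph{lower intensity} for $I$ if
$$\E\,|\LL(I)\cap B|\ge\int_Bf(t)\,dt$$
for every Borel set $B\subseteq(0,\infty)$. If $f$ can be chosen equal to $\lambda$ on $[0,L)$, we say that $I$ has \emph{rate $\lambda$ up to $L$}.

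For independent systems $I$ and $J$, the product $I\otimes J$ consists of all pairs $(x,y)$ with $x\in I$ and $y\in J$. Profits are added. The weight is $w_I(x)+Mw_J(y)$, where $M>0$ is so large that a smaller value of $w_J$ always results in a smaller total weight. For $t\ge0$, put
$$\rho_J(t)=t-\max\bigl(\LL(J)\cap[0,t]\bigr).$$

\begin{lem}\label{lem_product}
Let $0=t_0<\cdots<t_m$ be the elements of $\LL(J)$, and let $t_{m+1}=\infty$. Then
\begin{equation}\label{eq_product}
\LL(I\otimes J)=\bigcup_{j=0}^m\Bigl(t_j+\bigl(\LL(I)\cap[0,t_{j+1}-t_j)\bigr)\Bigr).
\end{equation}
If $f$ and $g$ are lower intensities for $I$ and $J$, then $g(t)+\E f(\rho_J(t))$ is a lower intensity for $I\otimes J$. In particular, rates up to a common $L$ add.
\end{lem}

\begin{proof}
A pair can be a Pareto optimum only if both of its components are. Let $x$ and $y$ be Pareto optima with losses $\ell$ and $t_j$. Then $(x,y)$ is not dominated by any pair $(x',y')$ with $w_J(y')\ge w_J(y)$. If $j=m$, there are no other pairs. If $j<m$, the other pairs are all lighter than $(x,y)$, and the smallest loss among them is $t_{j+1}$. So $(x,y)$ is a Pareto optimum if and only if $t_j+\ell<t_{j+1}$, which is~\eqref{eq_product}.

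Condition on $J$. The expected number of elements of~\eqref{eq_product} in $B\cap(t_j,t_{j+1})$ is at least the integral of $f(t-t_j)=f(\rho_J(t))$ over this set. The points $t_j$ themselves also belong to~\eqref{eq_product}. Summing over $j$ and taking expectations proves the second claim. The last one follows because $\rho_J(t)\le t$.
\end{proof}

An \emph{item} is the system $\{0,\ldots,k\}$ in which $a$ has weight $a$ and profit $ac$, for a random coefficient $c>0$. Its losses are $0,c,\ldots,kc$. A product of items is an instance of the bounded knapsack problem. An item is \emph{uniform} if $c$ is uniformly distributed in $[0,1]$.

The next lemma reduces our task to finding instances with a high rate up to~$1$.

\begin{lem}\label{lem_amplify}
Let $n\ge3$, $r=\lfloor n/3\rfloor$, and $1\le\phi\le(k+1)^{n/10}$. Suppose that an instance with at most $r$ variables, whose profit coefficients are independent and uniform in $[0,1]$, has rate $\lambda$ up to $1$. By multiplying it by items and rescaling profits, one can obtain a $\phi$-smooth instance with $n$ variables and
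$$\E q\ge\phi\lambda rk/4.$$
\end{lem}

\begin{proof}
Put $\psi=\max\{1,\phi/2\}$. Suppose that the current instance has rate $\lambda$ up to $L$, where $1\le L<\psi$. Multiply it on the right by an item $J$ whose coefficient $c$ is uniform in $[L/2,L]$. We have $\rho_J(t)<L$ for all $t<kc+L$. By Lemma~\ref{lem_product}, the product has rate $\lambda$ up to $(1+k/2)L$. Starting from $L=1$, repeat this step until $L\ge\psi$. At most $r$ items are used, because $r\ge n/5$ and
$$(1+k/2)^r\ge(k+1)^{r/2}\ge(k+1)^{n/10}\ge\psi.$$

Now divide all profits by $\psi$. All coefficients then lie in $[0,1]$. If $\psi=1$, no item was added and all densities equal $1$. Otherwise, the densities are at most $2\psi=\phi$. So we have a $\phi$-smooth instance with at most $2r$ variables and with rate $\psi\lambda$ up to $1$.

Finally, multiply on the right by uniform items until there are $n$ variables. There are at least $r$ of these final items, and each preserves the rate $\psi\lambda$ up to $1$. By~\eqref{eq_product}, multiplying an instance $I$ by an item with coefficient $c$ raises the number of Pareto optima by $k\,|\LL(I)\cap[0,c)|$. Hence each final item raises $\E q$ by at least $k\psi\lambda\,\E c\ge\phi\lambda k/4$.
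\end{proof}

\begin{again}{thm_knapsack}
For $n\ge3$ and $1\le\phi\le(k+1)^{n/10}$, there is a $\phi$-smooth instance of the bounded knapsack problem with $\E q=\Omega(\phi n^2k\log k)$.
\end{again}

\begin{proof}
For a uniform item and $1\le a\le k$, the loss $ac$ has density $1/a$ on $(0,1)$. So a uniform item has rate $H_k$ up to $1$, and a product of $r=\lfloor n/3\rfloor$ such items has rate $rH_k$ up to $1$. Lemma~\ref{lem_amplify} turns it into a bounded knapsack instance with $\E q\ge\phi r^2kH_k/4$.
\end{proof}

\begin{again}{thm_polytope}
For $n\ge12k$ and $1\le\phi\le(k+1)^{n/10}$, there is a $\phi$-smooth instance in which $S$ is the set of integer points of a polytope, $w$ is linear, and $\E q=\Omega(\phi n^2k^2)$.
\end{again}

\begin{proof}
We first construct a \emph{block} with $2k$ variables $x_1,\ldots,x_k,y_1,\ldots,y_k$, each ranging over $\{0,\ldots,k\}$. Its constraints are
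\begin{equation}\label{eq_block}
\sum_{a\in T}y_a+\sum_{i=1}^k(x_i-k+|T|)_+\le k|T|\qquad\text{for all }T\subseteq\{1,\ldots,k\}.
\end{equation}
The left-hand sides are convex and piecewise linear, so the solutions are the integer points of a polytope. The weight is $\sum_i(k+1)^ix_i$, and all $2k$ profit coefficients are independent and uniform in $[0,1]$.

Let $c_i$ be the coefficient of $x_i$. Condition on the coefficients of the $y_a$. Since the block is symmetric in the $y_a$, we may assume that these coefficients are $u_1<\cdots<u_k$. Put $u_0=0$ and $u_{k+1}=1$. As the $y_a$ have no weight, every Pareto optimum uses the most profitable $y$ for its $x$. We claim that this is
$$y_a^*=k-|\{i:x_i\ge a\}|\qquad(1\le a\le k).$$
The sequence $y_a^*$ is nondecreasing, and the sum of its last $m$ terms is $km-\sum_i(x_i-k+m)_+$. Hence $(x,y^*)$ satisfies~\eqref{eq_block}, with equality whenever $T=\{a,\ldots,k\}$. The claim now follows from the identity
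$$\sum_{a=1}^ku_ay_a=\sum_{a=1}^k(u_a-u_{a-1})(y_a+\cdots+y_k).$$

The profit of $(x,y^*)$ equals
$$k\sum_{a=1}^ku_a+\sum_{i=1}^k\sum_{a=1}^{x_i}(c_i-u_a).$$
Thus, given the $u_a$, the block has the same set of losses as a product of $k$ independent systems on $\{0,\ldots,k\}$. In the $i$-th of them, the element $b$ has weight $b$ and profit $\sum_{a=1}^b(c_i-u_a)$. If $u_a<c_i<u_{a+1}$ with $1\le a\le k$, then the Pareto optima of this system are $0,\ldots,a$, and $c_i-u_a$ is one of their losses. Let $s=1/(2k)$. It follows that each of the $k$ systems has rate
$$G=|\{1\le a\le k: u_{a+1}-u_a\ge s\}|$$
up to $s$. By Lemma~\ref{lem_product}, their product has rate $kG$ up to $s$.

Each of the gaps determined by $k$ uniform points in $[0,1]$ has length at least $s$ with probability $(1-s)^k\ge1/2$. So $\E G\ge k/2$. Removing the conditioning, we find that a block has rate $k^2/2$ up to $s$.

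Let $r=\lfloor n/3\rfloor\ge4k$, and take the product of $N=\lfloor r/(2k)\rfloor-1\ge r/(6k)$ independent blocks. It has rate $\lambda=Nk^2/2\ge rk/12$ up to $s$. It remains to spread this rate over $[0,1)$.

Suppose that the current instance has a lower intensity equal to $\lambda$ on $[0,s)$ and to $(1-\gamma)\lambda$ on $[s,1)$. Initially, this holds with $\gamma=1$. Multiply on the right by the instance $J$ consisting of one $0$--$1$ variable, with weight $1$ and with coefficient $c$ uniform in $[0,1]$. We always have $\rho_J(t)\le t$. For $s\le t<1$, we have $\rho_J(t)<s$ exactly when $t-s<c\le t$, which has probability $s$. By Lemma~\ref{lem_product}, we may therefore replace $\gamma$ by $(1-s)\gamma$. After $2k$ such steps, $\gamma=(1-s)^{2k}<1/2$.

We have obtained an instance with $2k(N+1)\le r$ variables and with rate $rk/24$ up to $1$. Lemma~\ref{lem_amplify} yields $\E q\ge\phi r^2k^2/96$. Taking products preserves both the linearity of the weight and the description of $S$ by a polytope, so the resulting instance has the required form.
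\end{proof}

\section{The Nemhauser--Ullmann Algorithm}

The algorithm of~\cite{NeU69} considers indivisible objects one at a time. It maintains the weights and profits of the Pareto optima for the objects seen so far, sorted by weight. To add an object, it merges this list with a translated copy, discarding duplicates and dominated entries. A step takes time proportional to the length of the list. For any capacity, the optimum of the knapsack problem can be read off the final list.

For bounded knapsack, let $\ell=\lceil\log_2(k+1)\rceil$. The $k$ copies of each item are grouped into $\ell-1$ bundles of sizes $1,2,\ldots,2^{\ell-2}$, followed by one bundle of size $k+1-2^{\ell-1}$. The algorithm processes the items in turn, and the bundles of each item in this order.

\begin{again}{thm_algorithm}
On every $\phi$-smooth instance of the bounded knapsack problem, the Nemhauser--Ullmann algorithm runs in expected time $O(\phi n^3k\log^2k)$. For $n\ge6$ and $1\le\phi\le(k+1)^{n/10}$, this order is attained.
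\end{again}

\begin{proof}
The subset sums of any initial segment of the bundle sizes form a set $\{0,\ldots,k'\}$ with $k'\le k$. Hence each of the $n\ell$ lists describes the Pareto optima of an instance in standard form, with no equations and with upper bounds $(k,\ldots,k,k',0,\ldots,0)$. By Theorem~\ref{thm_standard}, each list has expected length $O(\phi n^2k\log k)$. This proves the upper bound.

For the lower bound, take the instance of Theorem~\ref{thm_knapsack}, with the items in the order in which they were introduced. Let $m\ge\lfloor n/3\rfloor\ge2$ be the number of final items in the proof of Lemma~\ref{lem_amplify}. After $\lfloor m/2\rfloor$ of them, the list has expected length $\Omega(\phi n^2k\log k)$. By~\eqref{eq_product}, we have $|\LL(I\otimes J)|\ge|\LL(I)|$, so no later list is shorter than this one. There remain $\lceil m/2\rceil\ell=\Omega(n\log k)$ steps.
\end{proof}

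\section{Concluding remarks}

\noindent{\bf A.} The coefficients need not be bounded. Suppose that they are independent, that $p_i$ has density at most $\phi_i$, and that $\E|p_i|=\mu_i$. Put $\Phi=(\sum_i\phi_i)(\sum_i\mu_i)$. If we take expectations in~\eqref{eq_cond} instead of using $V\le k(n-1)$, the same proofs give
$$\E q\le1+2n(k+1)+8\Phi kH_k$$
in standard form, and $\E q\le1+2nk+2\Phi k^2$ in general. In particular, Gaussian perturbations are covered.

\medskip

\noindent{\bf B.} Theorems~\ref{thm_standard} and~\ref{thm_knapsack} match for all $k$, whereas Theorem~\ref{thm_polytope} requires $k\le n/12$. We have not determined the order of $\E q$ for unrestricted feasible sets when $k$ is much larger than $n$. Is Theorem~\ref{thm_general} tight for all $k\le2^{cn}$, with some constant $c>0$? Also, our polytope is described by exponentially many inequalities. How many inequalities, apart from the bounds on the variables, are needed to exceed the order in Theorem~\ref{thm_standard}?

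\end{document}
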